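\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
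\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title{Exceptional eigenvalues of Cayley hyperbolic manifolds via endoscopy and the Dirac inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the automorphic spectrum of a simply connected absolutely almost simple group over a number field at a real place where it has rank one. We show that beyond the first point at which its infinitesimal character becomes integral, a complementary series can be automorphic only at integral points. This extends the purity phenomenon conjectured by Burger, Li and Sarnak to $F_{4(-20)}$ and to the triality forms of $\Spin(7,1)$.\\
As a consequence, we determine all Laplace eigenvalues below $120$ of the congruence quotients of the Cayley hyperbolic plane, whose tempered spectrum starts at $121$. In every commensurability class they are exactly $0$, $96$ and $112$. The proof combines the stable trace formula with the Dirac inequality and uses no transfer to $\GL(N)$.
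\end{abstract}

\section*{Introduction}

Selberg's conjecture predicts that a congruence quotient of the hyperbolic plane has no Laplace eigenvalue in $(0,\frac14)$. For rank one symmetric spaces of higher dimension, non-zero eigenvalues below the tempered spectrum do occur. Burger, Li and Sarnak~\cite{BLS92} constructed such eigenvalues and conjectured for real hyperbolic space that they belong to an explicit finite set, independent of the level. This is known as the \emph{purity conjecture}, and Arthur's conjectures predict the same behaviour for all groups of rank one.

Up to a short interval adjacent to the tempered spectrum, purity was proved by Bergeron and Clozel~\cite{BC13,BC17} for the classical groups. They rely on the endoscopic classification, which relates the automorphic spectrum to that of $\GL(N)$. This method covers neither the triality forms of $\Spin(7,1)$ nor the isometry group $F_{4(-20)}$ of the Cayley hyperbolic plane. For the latter, the spherical unitary dual is $i\RR_{\geq0}\cup(0,5]\cup\{11\}$ by Kostant~\cite{Kos69}, and its automorphic part contains $i\RR_{\geq0}\cup\{3,11\}$ by \cite[Example C]{BLS92}. This leaves the problem of deciding which other points of $(0,5]$ are automorphic.

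In this paper, we prove a purity theorem for all groups of real rank one by a uniform argument. For $F_{4(-20)}$ we solve the above problem on the interval $[1,5]$: the automorphic points are $1$, $3$ and $5$.

\paragraph{Statement of the results.} Let $G$ be a simply connected absolutely almost simple group over a number field $k$, not of type $A_1$, and let $v$ be a real place at which $G$ has real rank one. Denote by $\alpha$ the longest positive restricted root of $G(k_v)$. Every non-tempered irreducible unitary representation of $G(k_v)$ is the Langlands quotient $J(\sigma,z)$ of a principal series
$$ I(\sigma,z)=\Ind(\sigma\otimes e^{z\alpha}\otimes1) \qquad (z>0), $$
where $\sigma$ is an irreducible representation of the compact part of a minimal Levi subgroup. Let $t_\sigma$ be the smallest $z>0$ for which $I(\sigma,z)$ has integral infinitesimal character. It equals $\frac12$ or $1$ (see Lemma~\ref{lem:Roots}).

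\begin{thmalph}[see Theorem~\ref{thm:Purity}]\label{thmA}
If $J(\sigma,z)$ is the component at $v$ of a representation in the discrete spectrum of $L^2(G(k)\backslash G(\Ade))$, then
$$ z\in t_\sigma+\ZZ \qquad\mbox{or}\qquad z<t_\sigma. $$
\end{thmalph}

Now let $G$ be of type $F_4$, with $G(k_v)=F_{4(-20)}$ and compact at all other archimedean places. These groups account for all commensurability classes of arithmetic lattices in $F_{4(-20)}$. We normalize the Cayley hyperbolic plane $\mathcal X$ to have sectional curvature in $[-4,-1]$. Then the spherical representation with parameter $s=2z$ corresponds to the Laplace eigenvalue $121-s^2$.

\begin{thmalph}[see Corollary~\ref{cor:Upper} and Propositions~\ref{prop:112} and \ref{prop:96}]\label{thmB}
\begin{enumerate}[(1)]
\item For every congruence subgroup $\Gamma\subseteq G(k)$, the spectrum of the Laplacian on $L^2(\Gamma\backslash\mathcal X)$ is contained in
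$$ \{0,\,96,\,112\}\cup[120,\infty). $$
\item Both $96$ and $112$ are eigenvalues for all sufficiently small $\Gamma$. The closure of the union of all these spectra also contains $\{120\}\cup[121,\infty)$.
\end{enumerate}
\end{thmalph}

In particular, Kostant's bound $\lambda_1\geq96$ is attained in every commensurability class. We do not decide whether there are eigenvalues in $(120,121)$. That question is the analogue of Selberg's conjecture itself.

\paragraph{Method of proof.} We expand the discrete part of the trace formula in standard characters at $v$ and follow the Langlands parameter of $J(\sigma,z)$ through the stabilization. On a minimal endoscopic group $H$ to which it descends, its contribution is stable. Consequently, \emph{every} standard module with this parameter occurs in the character of some unitary representation of the quasi-split group $H(\RR)$ (see Proposition~\ref{prop:Descent}). We are therefore free to choose the most convenient standard module. For a suitable choice, the unitary representation has a $K$-type that is much smaller than any available in the rank one group, and the Dirac inequality gives $z\leq t_\sigma$ (see Proposition~\ref{prop:Bound}). This proves Theorem~\ref{thmA}.

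To produce the eigenvalue $96$, we isolate the endoscopic group of type $B_3\times A_1$ and transfer Hilbert modular forms of weight $(6,12,\ldots,12)$.

We use Arthur's stabilization~\cite{Art03}. Its hypotheses are the fundamental lemma~\cite{Ngo10} and the weighted fundamental lemma, proved by Chaudouard--Laumon~\cite{CL12} for split groups and in general in the recent preprint of Halleck-Dub\'e~\cite{HD26}.

\paragraph{Relation to other work.} Passing to iterated endoscopic groups is also the first step of Bergeron and Clozel~\cite{BC13}, who keep track of infinitesimal characters and then transfer to $\GL(N)$. Where their results apply, they leave a shorter undecided interval than Theorem~\ref{thmA}. The restriction method of Burger and Sarnak~\cite{BS91} cannot prove Theorem~\ref{thmB}~(1) by means of the subgroup $\Spin(8,1)$, since the restriction is tempered for $s\leq4$. Proposition~\ref{prop:112} is the argument of \cite{BLS92}, which we include for completeness.

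Lemma~\ref{lem:Block} is a variant of the irreducibility theorem written up by Renard~\cite{Ren23}, in which we allow one integral root outside the Levi subgroup. Liftings from $\SL_2$ and $\PGL_2$ to $F_4$ are also provided by the exceptional theta correspondence. They are studied by Savin~\cite{Sav25} for $F_{4(-20)}$ and globally by Shan~\cite{Sha25} for the compact form, but we do not use them.

\section{Standard characters and rank one parameters}

We collect the facts about characters of real groups that we need, and describe how the parameter of $J(\sigma,z)$ behaves under endoscopy.

\subsection{Standard characters}

Let $H$ be a connected reductive group over $\RR$. By a representation of $H$ we mean a Harish-Chandra module of finite length for $H(\RR)$. Induction is normalized, and virtual characters have complex coefficients.

Every irreducible representation is the Langlands quotient of a standard module. The latter is induced from a tempered representation twisted by a positive character, whose differential we call the \emph{exponent}. The standard characters form a basis of the space of virtual characters. A standard module \emph{occurs} in a virtual character $\Theta$ if its coefficient in this basis is non-zero. For a Langlands parameter $\psi$, we write $\Theta_\psi$ for the part of $\Theta$ formed by the standard modules with parameter $\psi$, and we say that $\psi$ \emph{occurs} in $\Theta$ if $\Theta_\psi\neq0$. Let $X_\psi$ be the sum of all standard characters with parameter $\psi$.

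As usual, an endoscopic group is replaced by a $z$-extension when necessary. We always take the auxiliary embedding of $L$-groups to be of unitary type. We write $\psi'\mapsto\psi$ for the resulting map on parameters.

\begin{fact}[{see \cite{She82} and \cite[Chapters 18 and 26]{ABV92}}]\label{fact:Transfer}
\begin{enumerate}[(1)]
\item If $H$ is quasi-split, then $\Theta$ is stable if and only if each $\Theta_\psi$ is a multiple of $X_\psi$.
\item Let $H'$ be an endoscopic group of $H$ and $\psi'\mapsto\psi$. Then the transfer of $X_{\psi'}$ to $H$ is a linear combination, with non-zero coefficients, of the standard characters with parameter $\psi$. It is zero if there are none.
\end{enumerate}
\end{fact}

At regular infinitesimal character, standard modules and irreducible representations are also parametrized by conjugacy classes of \emph{regular characters} $\gamma$ of Cartan subgroups, in the sense of \cite{Vog81}.

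\begin{fact}\label{fact:Blocks}
Assume that the infinitesimal character is regular.
\begin{enumerate}[(1)]
\item If $\gamma$ has no complex integral root, and no real integral root satisfying the parity condition, then its standard module is irreducible.
\item If the standard module of $\gamma$ occurs in the irreducible character of $\gamma'$, then $\gamma$ and $\gamma'$ are linked by a sequence of the following moves: cross actions by complex integral roots, and Cayley transforms by non-compact imaginary roots or by real integral roots satisfying the parity condition.
\item Let $\beta$ be a real root. Through the Langlands parameter of $\gamma$, the Weil group $W_\RR$ acts on the root space of $\beta^\vee$ in the dual Lie algebra by a character $\eta$ of $W_\RR^{\mathrm{ab}}=\RR^\times$. Then $\beta$ is integral and satisfies the parity condition if and only if $\eta(x)=x^n\sgn(x)$ for some $n\in\ZZ$.
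\end{enumerate}
\end{fact}

For (1) and (2) see \cite[Theorems 8.6.6 and 9.2.11]{Vog81}. Statement (3) says that parity roots correspond to non-compact imaginary roots under Vogan duality (see \cite{Vog82,ABV92}).

We also use that a quasi-split group with a compact Cartan subgroup (modulo the center) has a system of simple roots all of which are non-compact (see \cite[Section 6]{Vog78}).

\subsection{Groups of real rank one}\label{sec:RankOne}

Let $G_v$, $\sigma$ and $z>0$ be as in the introduction. Let $\Phi$ be the root system of a maximally split maximal torus of $G_v$, and let $\tau$ be the action of complex conjugation on characters. The fixed space of $\tau$ is $\RR\alpha$. The infinitesimal character of $I(\sigma,z)$ is
$$ \lambda=\mu+z\alpha, $$
where $\mu=-\tau\mu$ is the infinitesimal character of $\sigma$. It is regular and integral for the imaginary roots, which are the roots orthogonal to $\alpha$. There are two cases:
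\begin{enumerate}[(I)]
\item $G_v$ is $\Spin(2m,1)$, $\SU(n,1)$, $\Sp(n,1)$ or $F_{4(-20)}$. Then $\alpha$ is a root of minimal length in $\Phi$, and $\tau=-s_\alpha$.
\item $G_v=\Spin(2m+1,1)$. Then $\Phi=\{\pm e_i\pm e_j:0\leq i<j\leq m\}$, and $\alpha=e_0$ is not a root.
\end{enumerate}

\begin{lemma}\label{lem:Roots}
\begin{enumerate}[(1)]
\item Every complex root $\beta$ satisfies $\langle\alpha,\beta^\vee\rangle=\pm1$. In case (I) it also satisfies $\beta^\vee+\tau\beta^\vee=\pm\alpha^\vee$.
\item There is $t=t_\sigma\in\{\frac12,1\}$ such that for every complex root $\beta$ and every $u\in\RR$:
$$ \langle\mu+u\alpha,\beta^\vee\rangle\in\ZZ \qquad\Leftrightarrow\qquad u\in t+\ZZ. $$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the description above. For (2), note that $2\mu=\lambda-\tau\lambda$ is a weight, so $\langle\mu,\beta^\vee\rangle\in\frac12\ZZ$. The class of this number modulo $\ZZ$ does not change if we replace $\beta^\vee$ by $-\beta^\vee$ or $\tau\beta^\vee$, or add imaginary coroots to it. In each of the root systems above, any two complex coroots are related by these operations.
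\end{proof}

Let $\phi$ be the Langlands parameter of $J(\sigma,z)$. Its only standard module on $G_v$ is $I(\sigma,z)$. On $\CC^\times\subseteq W_\RR$ it is given by $w\mapsto w^\lambda\overline w^{\tau\lambda}$. No root is orthogonal to both $\lambda$ and $\tau\lambda$, so the centralizer of $\phi(\CC^\times)$ is a maximal torus $\widehat T$.

\subsection{Descendants}

A \emph{descendant} of a pair consisting of a real group and a parameter is obtained by repeating the following step at least once: replace the group by an endoscopic group, and the parameter by one that maps to it. The group of a descendant is quasi-split. A pair with quasi-split group is a descendant of itself.

\begin{lemma}\label{lem:Descendants}
Let $(H,\psi)$ be a descendant of $(G_v,\phi)$.
\begin{enumerate}[(1)]
\item The parameter $\psi$ has exponent $z\alpha$. It is attached to a maximal torus of $H$ whose root system $\Phi_H$ is a $\tau$-stable subset of $\Phi$, with $\Phi_H^\vee$ closed in $\Phi^\vee$. The actions of $W_\RR$ on the sum of the root spaces for $\Phi_H^\vee$ through $\psi$ and through $\phi$ agree. In particular, the infinitesimal character of $\psi$ agrees with $\lambda$ on $\Phi_H^\vee$.
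\item If $\psi$ occurs in an irreducible unitary character, then $\Phi_H$ contains a non-imaginary root. In case (I) it contains $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each step the new dual group is the connected centralizer of an element which commutes with the parameter and hence lies in $\widehat T$. Its roots form a closed $\tau$-stable subsystem. Passing to a $z$-extension changes the parameter on $\CC^\times$ only by a bounded central homomorphism, and does not change the adjoint action on root spaces. This shows (1).

If all roots in $\Phi_H$ were imaginary, the non-zero exponent would be central. The standard modules of $\psi$ would then have a non-unitary central character and could not occur in a unitary character. In case (I), a complex root in $\Phi_H$ forces $\alpha\in\Phi_H$, by Lemma~\ref{lem:Roots}~(1) and closedness.
\end{proof}

\section{Unitarity on the quasi-split side}

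In this section we bound $z$ under the assumption that all standard modules of a descendant occur in unitary characters. Throughout, we assume that
$$ z\notin t+\ZZ. $$
We let $(H,\psi)$ be either $(G_v,\phi)$ or a descendant satisfying the conclusion of Lemma~\ref{lem:Descendants}~(2).

A standard module with parameter $\psi$ has the form $X=\Ind_P^H\delta$. Here $P=MN$, the Levi subgroup $M$ is the centralizer of the split part of a maximal torus $T$, and $\delta$ is an essentially square integrable representation of $M$. We again write $\lambda$ for its Harish-Chandra parameter. The roots of $M$ are the imaginary roots in $\Phi_H$. Every stable conjugate of $(T,\lambda)$ arises in this way from some standard module with parameter $\psi$.

\subsection{The block of a standard module}

\begin{lemma}\label{lem:Block}
If $X$ occurs in the character of an irreducible representation $\pi$, then $\pi\simeq\Ind_P^H\pi_M$ for an irreducible representation $\pi_M$ of $M$ in whose character $\delta$ occurs.
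\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Roots}, $\lambda$ is regular, and the only roots outside $M$ that can be integral are $\pm\alpha$ in case (I). Let $\mathcal B$ be the set of regular characters of $M$ whose representations have the same infinitesimal and central character as $\delta$. We also view them as regular characters of $H$.

We first show that in case (I) the root $\alpha$ is not an integral parity root for any $\gamma\in\mathcal B$. The coroot $\alpha^\vee$ is a cocharacter of the split center of $M$, so $\alpha$ is real for $\gamma$. Since $\alpha^\vee$ is long and orthogonal to the coroots of $M$, its root space is stable under ${}^LM$. Up to a fixed sign character, the character $\eta$ of Fact~\ref{fact:Blocks}~(3) is therefore the central character composed with $\alpha^\vee$. Hence it is the same for all $\gamma\in\mathcal B$, and by Lemma~\ref{lem:Descendants}~(1) we can compute it from $\phi$.

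Choose $\beta\in\Phi$ with $\langle\alpha,\beta^\vee\rangle=1$ and put $c=\langle\mu,\beta^\vee\rangle$. The root spaces of $\beta^\vee$ and $\tau\beta^\vee$ span the representation of $W_\RR$ induced from $w\mapsto w^{z+c}\overline w^{z-c}$. Their bracket is the root space of $\alpha^\vee$, so $\eta$ is the determinant of this representation:
$$ \eta(x)=|x|^{2z}\sgn(x)^{2c+1}. $$
This has the form $x^n\sgn(x)$ only if $z-c\in\ZZ$, which we have excluded.

It follows that, starting from $\mathcal B$, the moves in Fact~\ref{fact:Blocks}~(2) only involve roots of $M$. They preserve the infinitesimal and the central character for $M$, so they preserve $\mathcal B$. Hence $\pi$ belongs to some $\gamma\in\mathcal B$. Let $\pi_M$ be the irreducible representation of $M$ belonging to $\gamma$.

Next we show that $\Ind_P^H\pi_M$ is irreducible. Let $L\subseteq M$ be the cuspidal Levi subgroup attached to $\gamma$. For a parabolic subgroup $Q$ of $H$ with Levi factor $L$, write $I(Q)$ for the corresponding induced module. Choose $Q$ such that the exponent of $\gamma$ is dominant. Then $\pi$ is the unique irreducible quotient of $I(Q)$ and the unique irreducible submodule of $I(\overline Q)$, and it has multiplicity one in both.

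Suppose that $Q'$ and $Q''$ are adjacent along a wall whose roots do not belong to $M$. The induced module for the Levi subgroup of this wall is irreducible by Fact~\ref{fact:Blocks}~(1), so $I(Q')\simeq I(Q'')$ by induction in stages. Thus $I(Q')$ depends only on $Q'\cap M$. In particular, $\Ind_P^H\pi_M$ is a quotient of $I((Q\cap M)N)\simeq I(Q)$ and a submodule of $I((\overline Q\cap M)N)\simeq I(\overline Q)$. It has $\pi$ as its unique irreducible quotient and as its unique irreducible submodule, with multiplicity one. So it equals $\pi$.

The expansion of $\pi$ in standard characters is now obtained by inducing that of $\pi_M$. If two elements of $\mathcal B$ are conjugate under $H(\RR)$, the conjugating element lies in $M$, because they have the same infinitesimal character for $M$ and $\lambda$ is regular. So the coefficient of $X$ in $\pi$ equals the coefficient of $\delta$ in $\pi_M$.
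\end{proof}

\subsection{A small $K$-type}

Let $\pi=\Ind_P^H\pi_M$ be as in Lemma~\ref{lem:Block}. Choose a Cartan involution preserving $T$, and let $\fk\oplus\fp$ be the complexified Cartan decomposition of the derived algebra of $H$. Its intersections with the Lie algebras of $M$ and $T$ have the form $\fk_M\oplus\fp_M\oplus\fa$ and $\ft_M\oplus\fa$, with $\dim\fa=1$. Write $\fp=\fp_M\oplus\fr$ as an orthogonal sum. Then
\begin{equation}\label{eq:r}
\fr\simeq\fa\oplus\fk/\fk_M
\end{equation}
as $\fk_M$-modules. Since $\dim\fp_M$ is even, a spin module for $\fp$ factors as $S=S_M\otimes S_\fr$.

We pull $\pi$ back to the real points of the simply connected cover of the derived group of $H$. Let $K$ be the maximal compact subgroup of this group, which is connected. Let $K_M$ and $T_M$ be the preimages in $K$ of $M$ and $T$. A tilde denotes the preimage in the spin double cover $\widetilde K$.

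A Cartan subgroup of a connected linear semisimple group is generated by its identity component and the elements $\beta^\vee(-1)$ for real roots $\beta$. Hence $T_M$ is contained in a maximal torus $T_K$ of $K$, which we choose as follows. In case (I), $T_K$ is the Cayley transform of $T$ by $\alpha$. We identify its roots with $\Phi_H$, so that $\alpha$ is non-compact and trivial on $T_M$. In case (II), $T_K=T_M$.

Fix a positive system of roots of $K$ for which $\mu$ is dominant. Let $\rho_K$ be its half sum, and let $\rho_0$ be the half sum of its roots orthogonal to $\mu$.

\begin{lemma}[Key Lemma]\label{lem:Key}
For $\epsilon\in\{0,1\}$ there is a genuine character $\chi_\epsilon$ of $\widetilde T_M$ with differential
$$ (\mu+2\epsilon\rho_0-\rho_K)|_{\ft_M} $$
and with the following property: every irreducible representation $V$ of $\widetilde K$ whose highest weight restricts to $\chi_\epsilon$ is contained in $\pi\otimes S$.
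\end{lemma}

\begin{proof}
Let $E$ be the irreducible $\fk_M$-module with highest weight $\mu-\rho_{K_M}$, for the positive system defined by $\mu$. We first show that $E$ is contained in $\pi_M\otimes S_M$.

The Dirac index $\pi_M\otimes(S_M^+-S_M^-)$ is additive in $\pi_M$ and vanishes on properly induced modules. For a discrete series representation of the identity component with Harish-Chandra parameter $\mu'$, it is up to sign the irreducible $\fk_M$-module with infinitesimal character $\mu'$ (see \cite{AS77}). The essentially square integrable representations of $M(\RR)$ are induced from the product of the center and the identity component. Two inequivalent ones with the same central character therefore have no common constituent on the identity component. Hence $\delta$ is the only standard module occurring in $\pi_M$ that contributes $E$ to the index. So the $E$-isotypic subspace $U\subseteq\pi_M\otimes S_M$ is non-zero.

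Put $\cU=U\otimes S_\fr\subseteq\pi_M\otimes S$. The group $\widetilde K_M$ normalizes the action of $\fk_M$ on the first two factors of $\pi_M\otimes S_M\otimes S_\fr$, so it permutes the isotypic components for this action. Since $\mu$ is regular for $M$, the stabilizer of $\cU$ is the preimage $\widetilde K'_M$ of $T_MK_M^0$. It follows that
$$ \pi\otimes S=\Ind_{\widetilde K_M}^{\widetilde K}(\pi_M\otimes S)\supseteq\Ind_{\widetilde K'_M}^{\widetilde K}\cU. $$
It thus suffices to find a non-zero $\widetilde K'_M$-map $V\to\cU$.

Let $h\in\ft_M$ be dual to $\mu$. We use the superscripts $\tp$ and $\bt$ for the eigenspaces of $h$ with largest and smallest eigenvalue. Then $U^\tp$ is the highest weight space of $U$, and $\cU_0=U^\tp\otimes S_\fr^\bt$ is stable under the abelian group $\widetilde T_M$. By \eqref{eq:r}, the non-zero weights of $\fk_M\oplus\fr$ are those of $\fk$. Hence the restrictions to $\ft_M$ of
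$$ \mu-(\rho_K-\rho_0)\pm\rho_0 $$
are weights of $\cU_0$. Let $\chi_\epsilon$ be a character of $\widetilde T_M$ in $\cU_0$ with the required differential.

If $V$ is as in the statement, then $\Hom_{\widetilde T_M}(V^\tp,\cU_0)\neq0$. In particular, the weight space of $\mu-\rho_{K_M}$ in $V\otimes S_\fr^*$ lies in
$$ (V\otimes S_\fr^*)^\tp=V^\tp\otimes(S_\fr^\bt)^*. $$
It therefore consists of highest weight vectors for $\fk_M$. So restriction and projection define an isomorphism
$$ \Hom_{\fk_M}(V,\cU)=\Hom_{\fk_M}(V\otimes S_\fr^*,U)\stackrel{\sim}{\longrightarrow}\Hom_{\ft_M}(V^\tp,\cU_0). $$
This isomorphism is $\widetilde T_M$-equivariant, and taking invariants gives the desired map.
\end{proof}

\subsection{The Dirac inequality}

In case (I) we want to apply Lemma~\ref{lem:Key} to the highest weight $\xi-\rho_K$ with $\xi=\mu+t\alpha$. This requires $\xi$ to be regular for $K$, and here we need $H$ to be quasi-split.

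\begin{lemma}\label{lem:Choice}
In case (I), if $H$ is quasi-split, the standard module $X$ with parameter $\psi$ can be chosen such that every root of $T_K$ orthogonal to $\xi=\mu+t\alpha$ is non-compact.
\end{lemma}

\begin{proof}
The weight $\xi$ is integral. The roots in $\Phi_H$ orthogonal to it are complex roots of $T$, so they form a set $\Sigma\cup(-\Sigma)$ with $\langle\alpha,\beta^\vee\rangle=-1$ for $\beta\in\Sigma$. The sum of two elements of $\Sigma^\vee$ pairs with $\alpha$ to $-2$. Hence $\Sigma$ is both a positive system and a base of $\Sigma\cup(-\Sigma)$.

We claim that $\Sigma\cup\{\alpha\}$ is a base of the set $\Psi$ of all roots of $\Phi_H$ in its span. The set $\Sigma$ and the roots of $\Psi$ which are positive on $\xi$ form a positive system, with base $\Sigma\cup\{\alpha'\}$ for some $\alpha'$. Write
$$ \alpha^\vee=n\alpha'^\vee+\sum_{\beta\in\Sigma}n_\beta\beta^\vee \qquad (n,n_\beta\in\ZZ_{\geq0}). $$
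Pairing with $\xi$ gives $n\leq2t\leq2$. Pairing with $\alpha$ gives $2=n\langle\alpha,\alpha'^\vee\rangle-\sum n_\beta$. If $\alpha'\neq\alpha$, then $\langle\alpha,\alpha'^\vee\rangle\leq1$. This forces $\alpha^\vee=2\alpha'^\vee$, which is impossible, and the claim follows.

Since $\Psi$ is a Levi subsystem, $\Sigma\cup\{\alpha\}$ extends to a base of $\Phi_H$. As $H$ is quasi-split, some Weyl group element $w$ maps this base to a set of non-compact roots of $T_K$. Let $T'$ be the Cayley transform of $T_K$ by $w\alpha$. Composing $w$ with the two Cayley transforms gives an inner isomorphism $T\to T'$ over $\CC$. It is defined over $\RR$, because complex conjugation acts on the roots of $T$ by $-s_\alpha$ and on those of $T'$ by $-s_{w\alpha}$. The resulting stable conjugate of $(T,\lambda)$ has the required property.
\end{proof}

\begin{proposition}\label{prop:Bound}
Let $z\notin t+\ZZ$ and let $(H,\psi)$ be a descendant of $(G_v,\phi)$. If every standard module with parameter $\psi$ occurs in some irreducible unitary character, then $z<t$.
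\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Descendants}~(2), the results of this section apply. Once $X$ is chosen, we let $\pi$ be an irreducible unitary representation in which it occurs. Parthasarathy's Dirac inequality (see \cite{Par80,HP06}) states that if $\pi\otimes S$ contains the $\widetilde K$-type of highest weight $\xi-\rho_K$, then
\begin{equation}\label{eq:Dirac}
|\xi|^2\geq|\lambda|^2=|\mu|^2+z^2|\alpha|^2.
\end{equation}
Here all weights are restricted to the derived algebra. Since $z\neq t$, it suffices to show $z\leq t$.

\emph{Case (I).} Choose $X$ as in Lemma~\ref{lem:Choice}, and order the roots of $K$ by $\mu+t\alpha$. By Lemma~\ref{lem:Roots}~(2), no root is orthogonal to $\mu+u\alpha$ for $0<u<t$. So $\mu$ is dominant. Extend $\chi_0$ to a character of $\widetilde T_K$. Its differential has the form $\mu+u\alpha-\rho_K$, and we may change $u$ by any integer because $\alpha$ is trivial on $T_M$. Since the character is genuine, $\mu+u\alpha$ is integral for $\Phi_H$.

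If $\Phi_H$ contains a complex root, then $u\in t+\ZZ$ and we take $u=t$. Otherwise all roots of $K$ are orthogonal to $\alpha$, and since $2u\in\ZZ$ we can take $u\in\{0,\frac12\}$. In both situations $\xi=\mu+u\alpha$ is dominant and regular for $K$, so $\xi-\rho_K$ is a highest weight. Lemma~\ref{lem:Key} and \eqref{eq:Dirac} give $z\leq u\leq t$.

\emph{Case (II).} Write $\mu=\sum\mu_je_j$ and put $\mathcal J=\{j:e_0\pm e_j\in\Phi_H\}$. The roots of $K$ are the compact imaginary roots and the $\pm e_j$ with $j\in\mathcal J$. If $\mu_j\neq0$ for all $j\in\mathcal J$, then $\mu$ is regular for $K$. Lemma~\ref{lem:Key} with $\epsilon=0$ then allows $\xi=\mu$, which contradicts \eqref{eq:Dirac}.

So $\mu_j=0$ for some $j\in\mathcal J$. The $|\mu_i|$ are then distinct integers, and $t=1$. Put $\xi=\mu+e_j$. At most one pair of imaginary roots is orthogonal to $\xi$. Since $M$ is quasi-split, every root of $M$ is conjugate under its Weyl group to a non-compact one, so we can choose $X$ such that this pair is non-compact. Then $\xi$ is regular for $K$. For the positive system defined by $\xi$, the weight $\mu$ is dominant and $2\rho_0=e_j$. Lemma~\ref{lem:Key} with $\epsilon=1$ applies, and $|\xi|^2=|\mu|^2+|\alpha|^2$. Hence $z\leq1$ by \eqref{eq:Dirac}.
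\end{proof}

\section{The stable trace formula and purity}

We now show that an automorphic parameter has a descendant satisfying the hypothesis of Proposition~\ref{prop:Bound}.

\subsection{The discrete part of the trace formula}

Let $H$ be a connected reductive group over $k$, with a fixed unitary central character in the case of a $z$-extension. Let $\chi$ be an infinitesimal character at the archimedean places. The corresponding summand of the discrete part of Arthur's trace formula is a distribution
$$ I^H_\chi(f)=\sum_\pi a(\pi)\tr\pi(f) $$
on the Hecke algebra of $H(\Ade)$ (see \cite[Section 4]{Art88}). The sum is over irreducible \emph{unitary} representations and is finite for each $f$.

The coefficient $a(\pi)$ is the multiplicity of $\pi$ in the discrete spectrum plus terms coming from proper Levi subgroups. These terms involve only constituents of unitarily induced representations whose inducing datum is fixed by a non-trivial Weyl group element. In particular, they vanish if $\pi$ has regular infinitesimal character at some archimedean place.

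\begin{fact}[{see \cite{Art03} and \cite[Chapter X]{MW16}}]\label{fact:STF}
There are stable distributions $S^{H'}_{\chi'}$ on quasi-split groups $H'$ such that for every $H$:
\begin{equation}\label{eq:STF}
I^H_\chi(f)=\sum_{H'}\iota(H,H')\sum_{\chi'\mapsto\chi}S^{H'}_{\chi'}(f^{H'}).
\end{equation}
Here $H'$ runs over the elliptic endoscopic data of $H$, the function $f^{H'}$ is the product of the local transfers of $f$, and $\iota(H,H')>0$. For each $f$ the sum is finite. If $H$ is quasi-split, then $\iota(H,H)=1$, and all other $H'$ have fewer roots than $H$.
\end{fact}

The references work with $K$-groups, and we take $f$ to vanish on the other components. The refinement by infinitesimal characters is also explained in \cite{Tai19}.

Fix a test function $f^v$ away from the real place $v$. Then $f_v\mapsto I^H_\chi(f_v\otimes f^v)$ is a finite linear combination of irreducible unitary characters. By induction and Fact~\ref{fact:Transfer}, the distribution $f_v\mapsto S^H_\chi(f_v\otimes f^v)$ is a stable virtual character. We say that a parameter \emph{occurs} in $I^H$ resp.\ $S^H$ if it occurs in one of these virtual characters, for some $\chi$ and $f^v$.

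\subsection{Descent of parameters}

\begin{proposition}\label{prop:Descent}
If $\psi$ occurs in $S^H$, then $(H_v,\psi)$ has a descendant $(H',\psi')$ such that every standard module with parameter $\psi'$ occurs in some irreducible unitary character.
\end{proposition}

\begin{proof}
We use induction on the number of roots. If some $\psi'\mapsto\psi$ occurs in $S^{H'}$ for a proper elliptic endoscopic group $H'$ of $H$, we apply the induction hypothesis to it.

Otherwise, \eqref{eq:STF} and Fact~\ref{fact:Transfer}~(2) show that $I^H_\chi(\,\cdot\otimes f^v)$ and $S^H_\chi(\,\cdot\otimes f^v)$ have the same $\psi$-part. For suitable $\chi$ and $f^v$ this part is a non-zero multiple of $X_\psi$, by Fact~\ref{fact:Transfer}~(1). Since $I^H_\chi(\,\cdot\otimes f^v)$ is a combination of unitary characters, $(H_v,\psi)$ itself has the required property.
\end{proof}

\begin{theorem}\label{thm:Purity}
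If $\pi$ lies in the discrete spectrum of $G$ and $\pi_v=J(\sigma,z)$ with $z>0$ and $z\notin t_\sigma+\ZZ$, then $z<t_\sigma$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:Block} to $(G_v,\phi)$, where $M$ is compact modulo its center. It shows that $\pi_v=I(\sigma,z)$ is the only irreducible representation in whose character $\phi$ occurs.

Since $G_v$ has rank one, a representation which is unitarily induced from a proper Levi subgroup is tempered at $v$. So for every $\pi'$ with $\pi'_v=\pi_v$, the coefficient $a(\pi')$ is the multiplicity of $\pi'$ in the discrete spectrum. Take $f^v=g*g^*$ with $\pi^v(g)\neq0$, and let $\chi$ be the infinitesimal character of $\pi$. Then the coefficient of $I(\sigma,z)$ in $I^G_\chi(\,\cdot\otimes f^v)$ is positive, so $\phi$ occurs in $I^G$.

By \eqref{eq:STF} and Fact~\ref{fact:Transfer}, some $\psi\mapsto\phi$ occurs in $S^H$ for an elliptic endoscopic group $H$ of $G$. The claim now follows from Propositions~\ref{prop:Descent} and \ref{prop:Bound}.
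\end{proof}

\section{The spectrum of Cayley hyperbolic manifolds}

In this section we make Theorem~\ref{thm:Purity} explicit for the groups $G$ of Theorem~\ref{thmB}, and we show that the remaining discrete values occur.

We realize $\Phi$ as the set of vectors $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$, with $\alpha=e_0$. The compact part of the minimal Levi subgroup is $\Spin(7)$. For trivial $\sigma$ we have
$$ \mu=\rho_{B_3}=(0,\tfrac52,\tfrac32,\tfrac12) \qquad\mbox{and}\qquad t=\tfrac12. $$
Write $\pi_s=J(1,\frac s2)$ for the spherical representation with Laplace eigenvalue $121-s^2$.

\subsection{The upper bound}

\begin{corollary}\label{cor:Upper}
For a congruence subgroup $\Gamma$, the spectrum of $\Gamma\backslash\mathcal X$ is contained in $\{0,96,112\}\cup[120,\infty)$.
\end{corollary}

\begin{proof}
The spectrum below $121$ is discrete. An eigenvalue $121-s^2$ with $s>0$ makes $\pi_s$ a local component of the discrete automorphic spectrum. By \cite{Kos69} we have $s\leq5$ or $s=11$. By Theorem~\ref{thm:Purity}, either $s<1$ or $s$ is an odd integer.
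\end{proof}

\subsection{The values $112$ and $120$}

\begin{proposition}\label{prop:112}
The closure of the union of all congruence spectra contains $\{112,120\}\cup[121,\infty)$. Moreover, $112$ is an eigenvalue for all sufficiently small $\Gamma$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1~(i)]{BLS92}, the closure contains the spherical spectrum of $L^2(L(k_v)\backslash G(k_v))$ for every $k$-subgroup $L$. The trivial subgroup gives $[121,\infty)$.

By the Hasse principle, $G$ is the automorphism group of the Jordan algebra of $3\times3$ matrices over the totally definite octonions which are Hermitian for $\operatorname{diag}(1,1,a)$, where $a\in k$ is negative exactly at $v$. The stabilizer $L$ of the first diagonal idempotent has $L(k_v)=\Spin(8,1)$ and preserves a Cayley line in $\mathcal X$. Let $r$ be the distance to this line. For functions of $r$, the invariant measure is $\sinh^7r\cosh^{15}r\,dr$, and the Laplacian is
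$$ \Delta=-\partial_r^2-(7\coth r+15\tanh r)\partial_r. $$
The functions $F_b=\cosh^{-b}r$ are square integrable for $b>11$ and satisfy
$$ \Delta F_b=b(22-b)F_b+b(b-14)F_{b+2}. $$
So $F_{14}$ and $F_{12}-3F_{14}$ are square integrable eigenfunctions with eigenvalues $112$ and $120$. Finally, $112$ is isolated by Corollary~\ref{cor:Upper}. It is therefore attained for some $\Gamma$, and hence for all smaller ones.
\end{proof}

\subsection{The value $96$}

Let $\phi$ be the parameter of $\pi_5$. It has $z=\frac52$ and $|\lambda|^2=15$.

The dual group $\widehat G$ is simply connected and has trivial center, so the centralizers of its semisimple elements are connected. Hence all endoscopic groups of $G$ are split. The elliptic ones correspond to the five vertices of the extended Dynkin diagram, both over $k$ and over its completions. We consider
$$ H=(\Spin_7\times\SL_2)/\mu_2, \qquad \widehat H=(\Sp_6(\CC)\times\SL_2(\CC))/\{\pm(1,1)\}, $$
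where $\Spin_7$ is split and $\mu_2$ is embedded diagonally. The root system of $H$ is $B_3\times A_1$, where $A_1$ consists of short roots.

The projection $H\to\PGL_2$ has kernel $\Spin_7$ and is surjective on rational, local and adelic points. We use it to view representations of $\PGL_2$ as representations of $H$. The discrete series representation $D_m$ of weight $m$ then has a stable character on $H(\RR)$, with infinitesimal character $(\rho_{B_3},\frac{m-1}2)$.

\begin{lemma}\label{lem:HoweMoore}
Let $\psi\mapsto\phi$ be a parameter for $H_v$, and let $(H',\psi')$ be a descendant of $(H_v,\psi)$. Suppose that $\psi'$ occurs in the character of an irreducible unitary representation $\pi$. Then $\Phi_{H'}$ contains the whole factor $B_3$, this factor contains $\alpha$, and $\pi$ is trivial on $\Spin_7(\RR)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Descendants} we have $\alpha\in\Phi_{H'}$. Since $\alpha^\vee$ is long, the simple factor containing $\alpha$ has type $A_1$, $B_2$ or $B_3$, and it is split. Order its roots such that $\alpha$ is dominant. Their half sum $\rho'$ satisfies $\langle\rho',\alpha^\vee\rangle=1$, $3$ or $5$, respectively.

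The exponent $\nu$ of $\pi$ dominates the exponent of every standard module occurring in $\pi$ (see \cite[IV.4.13]{BW00}). Since $\pi$ has bounded matrix coefficients, we get
$$ 5=\langle\tfrac52\alpha,\alpha^\vee\rangle\leq\langle\nu,\alpha^\vee\rangle\leq\langle\rho',\alpha^\vee\rangle. $$
By the Howe--Moore theorem, the last inequality is strict unless $\pi$ is trivial on this factor (see \cite[IV.5]{BW00}).
\end{proof}

\begin{lemma}\label{lem:ReductionToPGL}
Let $\psi\mapsto\phi$. Then $S^H_{\chi'}(\,\cdot\otimes f^v)$ has the same $\psi$-part as $\sum_{\pi'}\tr\pi'(\,\cdot\otimes f^v)$, where $\pi'$ runs over the discrete automorphic representations of $\PGL_2$ whose pullback to $H$ has infinitesimal character $\chi'$.
\end{lemma}

\begin{proof}
A non-central semisimple element of $\widehat H$ which centralizes $\Sp_6(\CC)$ is represented by $(1,x)$ with $x\neq\pm1$. Its centralizer is the image of $\Sp_6(\CC)\times Z_{\SL_2(\CC)}(x)$, which is a connected proper Levi subgroup. So no proper elliptic endoscopic group of $H$ contains the factor $B_3$. By Proposition~\ref{prop:Descent} and Lemma~\ref{lem:HoweMoore}, these groups do not contribute to the $\psi$-part of \eqref{eq:STF}. We may therefore replace $S^H_{\chi'}$ by $I^H_{\chi'}$.

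Let $\pi$ contribute to the $\psi$-part of $I^H_{\chi'}$. By Lemma~\ref{lem:HoweMoore}, $\pi_v$ is trivial on $\Spin_7(\RR)$. Since $|\lambda|^2=15$, its infinitesimal character is $(\rho_{B_3},\frac52)$, which is regular for $H$. So $a(\pi)$ is the multiplicity of $\pi$ in the discrete spectrum. By strong approximation, automorphic forms which are invariant under $\Spin_7(k_v)$ are invariant under $\Spin_7(\Ade)$. They are exactly the pullbacks of automorphic forms on $\PGL_2$.
\end{proof}

\begin{lemma}\label{lem:ArchTransfer}
\begin{enumerate}[(1)]
\item The parameter $\phi$ occurs in the transfer of $D_6$ to $F_{4(-20)}$.
\item The transfer of $D_{12}$ to the compact form of $F_4$ is a non-zero multiple of the trivial character.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider pairs $(T,\lambda)$ in $H$, where $\lambda$ represents $(\rho_{B_3},\frac52)$ and complex conjugation acts on $T$ by $-s_\alpha$, for the short root $\alpha$ of $B_3$ with $\langle\lambda,\alpha^\vee\rangle=5$. They form a single stable conjugacy class. The group $T(\RR)$ is isomorphic to the product of $\RR_{>0}$ and a maximal torus of $\Spin(7)$, so it is connected. Hence $(T,\lambda)$ determines a unique parameter $\psi$.

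The part of $\lambda$ orthogonal to $\alpha$ has coordinates $\frac52,\frac32,\frac12$, so $\psi\mapsto\phi$. By Lemma~\ref{lem:HoweMoore}, no other parameter mapping to $\phi$ occurs in $D_6$. In view of Fact~\ref{fact:Transfer}, it remains to show that $\psi$ does occur.

The Weyl numerator of $D_6$ on $T(\RR)$ contains all exponentials in the Weyl denominator of $B_3$. In particular, it contains $e^\lambda$, up to the sign of the $A_1$-coordinate, on a chamber where $e^\lambda$ is unbounded. The only standard characters which are non-zero on $T(\RR)$ are those of the discrete series and those attached to $T$. The former have bounded numerators. The latter involve $e^\lambda$ only if their parameter is $\psi$. So $\psi$ occurs.

(2) Only discrete parameters transfer non-trivially to a compact group. The character of $D_{12}$ is non-zero on the compact Cartan subgroup, so the unique discrete parameter with its infinitesimal character occurs in it. This infinitesimal character is $(\frac{11}2,\frac52,\frac32,\frac12)$, which is that of the trivial representation of $F_4$. Now apply Fact~\ref{fact:Transfer}.
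\end{proof}

\begin{proposition}\label{prop:96}
The number $96$ is an eigenvalue for all sufficiently small congruence subgroups $\Gamma\subseteq G(k)$.
\end{proposition}

\begin{proof}
For a finite place $q$, consider Hilbert cusp forms of level $q$ and trivial central character, with weight $6$ at $v$ and weight $12$ at the other real places. By the dimension formula (see \cite{Shi63}), the dimension of this space tends to infinity with the norm of $q$, whereas that of its old subspace is bounded. So we can fix $q$ such that there is a newform. Its component at $q$ is a twist $\omega\otimes\mathrm{St}$ of the Steinberg representation by an unramified character $\omega$ with $\omega^2=1$.

Let $g_q$ be the product of $\omega$ and Kottwitz's Euler--Poincar\'e function on $H(k_q)$ (see \cite{Kot88}). It is cuspidal, i.e.\ its non-elliptic regular orbital integrals vanish. Its trace on an infinite-dimensional irreducible unitary representation of $\PGL_2(k_q)$ is $-1$ for $\omega\otimes\mathrm{St}$ and $0$ otherwise.

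By \cite[Proposition 3.5]{Art96}, one can prescribe the transfers of a cuspidal function to all elliptic endoscopic groups, subject only to being cuspidal and invariant under the outer automorphisms of the data. Here these outer automorphism groups are trivial. So there is $f_q$ on $G(k_q)$ whose transfer to $H$ is $g_q$ and whose transfer to the other four elliptic endoscopic groups is zero.

At all other finite places $G$ and $H$ are split, and we take the unit of the spherical Hecke algebra. It transfers to a non-zero multiple of the unit (see \cite{Ngo10,Hal95}). At the real places other than $v$ we take the constant function $1$. This defines $f^v$. Let $\chi$ be the infinitesimal character of $\pi_5\otimes1\otimes\cdots\otimes1$.

Only $H$ contributes to \eqref{eq:STF} for $I^G_\chi(\,\cdot\otimes f^v)$, and we compute the $\phi$-part by Lemma~\ref{lem:ReductionToPGL}. Comparing norms of infinitesimal characters, and using unitarity, we see that every $\pi'$ in that lemma is $D_6$ at $v$ and $D_{12}$ at the other real places. It contributes only if it is $\omega\otimes\mathrm{St}$ at $q$ and unramified at all other finite places. There is at least one such $\pi'$. All of them contribute the same amount, which is non-zero by Lemma~\ref{lem:ArchTransfer}. Hence $\phi$ occurs in $I^G_\chi(\,\cdot\otimes f^v)$.

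So there is $\pi$ with $a(\pi)\neq0$, trivial at the compact places, such that $I(1,\frac52)$ occurs in the character of $\pi_v$. The exponent of $\pi_v$ is at least $\frac52\alpha$, so $\pi_v=J(\sigma',z')$ with $z'\geq\frac52$. The infinitesimal character $\mu'$ of $\sigma'$ satisfies
$$ |\mu'|^2+z'^2=|\rho_{B_3}|^2+(\tfrac52)^2. $$
Since $|\mu'|\geq|\rho_{B_3}|$, with equality only for trivial $\sigma'$, we conclude that $\pi_v=\pi_5$. This representation is not tempered, so $\pi$ lies in the discrete spectrum, as in the proof of Theorem~\ref{thm:Purity}. Its spherical vectors give eigenfunctions with eigenvalue $121-25=96$.
\end{proof}

\section{Examples}

We list the content of Theorem~\ref{thmA} for the Laplacian on functions. The metric is normalized to have maximal sectional curvature $-1$. If $\rho^2-s^2$ is an eigenvalue of a congruence quotient and $s>0$, then $s$ lies in the discrete set or in the undecided interval given in the table.

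\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$G_v$ & $\rho$ & $s$ & $t$ & discrete set & undecided interval\\
\hline\hline
$\Spin(2m,1)$ & $m-\frac12$ & $z$ & $\frac12$ & $\rho-\ZZ_{\geq0}$ & $(0,\frac12)$\\
\hline
$\Spin(2m+1,1)$ & $m$ & $z$ & $1$ & $\rho-\ZZ_{\geq0}$ & $(0,1)$\\
\hline
$\SU(n,1)$, $n$ odd & $n$ & $2z$ & $\frac12$ & $\rho-2\ZZ_{\geq0}$ & $(0,1)$\\
\hline
$\SU(n,1)$, $n$ even & $n$ & $2z$ & $1$ & $\rho-2\ZZ_{\geq0}$ & $(0,2)$\\
\hline
$\Sp(n,1)$ & $2n+1$ & $2z$ & $\frac12$ & $\rho-2\ZZ_{\geq0}$ & $(0,1)$\\
\hline
$F_{4(-20)}$ & $11$ & $2z$ & $\frac12$ & $\{1,3,5,11\}$ & $(0,1)$\\
\hline
\end{tabular}
\end{center}

Here $m,n\geq2$, and the last line also uses Kostant's bound. The second line with $m=3$ includes the triality forms excluded in \cite{BC13}. Thus the spectrum of every congruence hyperbolic $7$-manifold is contained in $\{0,5\}\cup[8,\infty)$.

\end{document}
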